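\documentclass[11pt]{article}

\usepackage[letterpaper,width=140mm,height=210mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{Proof}{\textsc{Proof.}}{\hspace{8mm}\mbox{\textsc{qed}}\smallskip}
\newcommand{\curlyG}{\mathcal{G}}

\begin{document}

\begin{center}
\textbf{\large Isolation in 2-Connected Graphs and Graphs with Few Pendants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set of vertices is isolating if deleting its closed neighborhood destroys every edge.
Boyer and Goddard proved that the large connected graphs whose isolation number is one-third their order
consist entirely of pendant copies of $K_2$ and $C_5$ and their hooks, and asked for the asymptotic bound in $2$-connected graphs.
We show that if a connected graph has order $n\ge 20$, and its pendants and hooks account for $t$ vertices,
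then its isolation number is at most $t/3+4(n-t)/13$. This is sharp.
It follows that the maximum isolation number of a $2$-connected graph of order $n$ is exactly $\lfloor 4n/13\rfloor$, except for seven small orders where it is one more.
The bound $4n/13$ also improves the known bounds for cubic graphs and for minimum degree three or four.
\end{abstract}

\section{Introduction}

Following Caro and Hansberg~\cite{CH}, a set $D$ of vertices of a graph $G$ is \textit{isolating} if $G-N[D]$ has no edge,
and the \textit{isolation number} $\iota(G)$ is the least size of such a set.
The same parameter is studied as the vertex-edge domination number~\cite{LHHF}. The basic bound is:

\begin{theorem} \textup{\cite{CH,Zylinski}} \label{t:third}
Every connected graph $G$ of order $n$, other than $K_2$ and $C_5$, has $\iota(G)\le n/3$.
\end{theorem}

For a subgraph $F$, let $N(F)$ be the set of vertices outside $F$ with a neighbor in~$F$.
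A \textit{pendant} is an induced $K_2$ or $C_5$ for which this set is a single vertex, the \textit{hook}.
A pendant is \textit{proper} unless it is a $C_5$ in which the neighbors of the hook form a vertex cover.
Lema\'nska et al.~\cite{LMS} considered the family $\curlyG$ obtained by taking a connected base graph and making each of its vertices the hook of one new proper pendant.
They observed that these graphs attain the bound, and Boyer and Goddard showed that few others do:

\begin{theorem} \textup{\cite{BG}} \label{t:BG}
The connected graphs with $\iota=n/3$ are those in $\curlyG$ and $14$ others, of orders $6$, $9$, and $12$.
These $14$ graphs have no vertex of degree~$1$, and in those of order $12$ any two vertices lie in an isolating set of size $4$.
\end{theorem}

They went on to ask for the asymptotic upper bound in $2$-connected graphs.
We strengthen their characterization to a sharp inequality:

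\begin{theorem} \label{t:main}
Let $G$ be a connected graph of order $n\ge 20$, and let $t$ be the number of vertices that lie in, or are the hook of, a proper pendant. Then
\[ \iota(G)\le \frac{t}{3}+\frac{4(n-t)}{13}. \]
\end{theorem}

Thus $\iota(G)=n/3$ forces $t=n$, and more generally $\iota(G)\ge(1/3-\varepsilon)n$ forces $n-t\le 39\varepsilon n$.
We also obtain an exact answer to their question:

\begin{theorem} \label{t:two}
For $n\ge3$, the maximum isolation number of a $2$-connected graph of order $n$ is $\lfloor 4n/13\rfloor$,
unless $n\in\{3,5,6,9,12,16,19\}$, in which case it is $\lfloor 4n/13\rfloor+1$.
\end{theorem}

In another direction, a graph of minimum degree at least $3$ has $t=0$. So if it is connected and $n\ge20$, then $\iota\le 4n/13$.
This improves the bound $10n/31$ of Ziemann and \.Zyli\'nski~\cite{ZZ} for cubic graphs.
It also improves the bounds of Goddard and Henning~\cite{GH} of $13n/41$ for minimum degree $4$, and of $11n/34$ for minimum degree $3$ and girth at least $5$.
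For minimum degree $3$ in general, we know of no earlier constant below $1/3$.

The upper bounds are proved in Sections~\ref{s:marked} and~\ref{s:proof}, and the extremal graphs are built in Section~\ref{s:sharp}.
Theorem~\ref{t:BG} is used only for graphs of order at most~$18$.
Deleting a closed neighborhood and then treating the exceptional components separately is a standard approach to isolation; see~\cite{Borg,CH}.
Keeping track of vertices that are already dominated comes from the domination game~\cite{KWZ}.
It was applied to isolation in~\cite{GH}, where one also finds the idea of taking a vertex adjacent to two copies of $K_2$ or $C_5$.

\section{Marked Graphs} \label{s:marked}

A \textit{marked graph} $(G,M)$ is a graph with a set $M$ of vertices that are regarded as already dominated.
A set $D\subseteq V(G)$ isolates it if $G-(M\cup N[D])$ has no edge, and $\iota(G,M)$ is the least size of such a set.
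Its pendants are the pendants of $G$ that contain no marked vertex.
Writing $|G|$ for the order, we define the \textit{excess} of $D$ as $13|D|-4|G|$, and put
\[ e(G,M)=13\,\iota(G,M)-4|G|, \qquad e(G)=e(G,\emptyset). \]
We often take some vertices into the isolating set, delete them, and mark their neighbors.
This creates no new pendant, since an unmarked subgraph has lost no neighbor. We prove:

\begin{theorem} \label{t:marked}
Let $(G,M)$ be a connected marked graph with no pendant. If $M\ne\emptyset$ or $|G|\ge20$, then $e(G,M)\le0$.
\end{theorem}

Theorem~\ref{t:main} is a consequence. Starting with $G$, repeat the following step while there is a pendant $P$.
Take its hook $h$, and if $P$ is a proper $C_5$ take also one vertex of $P$ so that $P$ is isolated.
Then delete $h$ and $P$, and mark the remaining neighbors of $h$.
The steps with $P$ proper delete at most $t$ vertices in all and take one-third of them. Every other step takes one vertex out of six.
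At the end Theorem~\ref{t:marked} applies to each remaining component.

\section{Graphs without Pendants} \label{s:proof}

The proof of Theorem~\ref{t:marked} is divided into a sequence of claims.
Throughout, $(G,M)$ is a counterexample of minimum order $n$.

\subsection{Preparing for Induction}

Call a connected graph $F$ \textit{critical} if $|F|<n$, it has no pendant, and $e(F)>0$.
By the minimality of $n$, it has order at most $19$. So by Theorems~\ref{t:third} and~\ref{t:BG} the only possibilities are:
\begin{center}
\begin{tabular}{c|ccccccc}
$F$ or its order & $K_2$ & $C_5$ & 6 & 9 & 12 & 16 & 19\\ \hline
$\iota(F)$ & 1&2&2&3&4&5&6\\
$e(F)$ & 5&6&2&3&4&1&2
\end{tabular}
\end{center}
We call $K_2$ and $C_5$ \textit{basic}. The \textit{price} of a critical graph is its isolation number.
A \textit{unit} is a graph consisting of just one pendant and its hook, and so has order $3$ or $6$.
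Its price is defined to be $1$ or $2$ respectively. For a unit $F$ we let $e(F)$ mean $13\cdot\mathrm{price}-4|F|$, which is again $1$ or $2$.

\begin{lemma} \label{l:piece}
Let $F$ be critical or a unit, with price $p$.
\begin{enumerate}
\item[(a)] If $X\subseteq V(F)$ is nonempty, then $\iota(F,X)\le p-1$, unless $F$ is a unit, $X=\{x\}$, and $F-x$ is basic.
\item[(b)] Every vertex of $F$ lies in an isolating set of size at most $p$.
\end{enumerate}
\end{lemma}
\begin{Proof}
(a) If $F$ is critical, then $e(F,X)\le0<e(F)$ by minimality. So let $F$ be a unit and $x\in X$.
If $F-x$ is not basic, then it is $2K_1$, or $K_1\cup P_4$, or a connected graph of order $5$ other than $C_5$; so $\iota(F-x)\le p-1$.
If $F-x$ is basic, then a second marked vertex lowers its isolation number to $p-1$.

(b) Given $x$, add it to the set provided by (a) for $X=N[x]$.
\end{Proof}

\begin{lemma} \label{l:one}
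Let $G'$ be a connected graph of order less than $n$, all of whose pendants contain a certain vertex $y$.
Then $G'$ is critical or $e(G')\le2$.
\end{lemma}
\begin{Proof}
If $G'$ has a pendant, perform one step of the procedure in Section~\ref{s:marked}. This contributes at most $2$ to the excess,
and leaves only marked components with no pendant.
\end{Proof}

A \textit{piece} is an unmarked induced subgraph $F$ that is critical or a unit. The vertices of $N(F)$ are its \textit{ports}.
A set of ports \textit{reduces} $F$ if, once their neighbors are marked, $F$ can be isolated with fewer vertices than its price.
Since $(G,M)$ has no pendant, a basic piece has at least two ports, and by Lemma~\ref{l:piece} every piece is reduced by the set of all its ports.

\subsection{When There Is a Marked Vertex}

Let $(H,Z_0)$ be a marked graph of order at most $n$, with no pendant and with a marked vertex in every component.
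We form a \textit{closure} $Z$ as follows. Start with $Z=Z_0$.
While some component $C$ of $H-Z$ has a pendant and is not a unit, choose a pendant $P$ of $C$, say with hook $h$, and add to $Z$ the neighbors of $h$ in $C-P$.
This turns $P+h$ into a component that is a unit. We say this unit \textit{owns} the vertices just added; note that none of them is adjacent to $P$.
At the end every component of $H-Z$ is a piece, or is \textit{light}, meaning that it has no pendant and has $e\le0$.
When discussing a closure, ``the pieces'' are the components of $H-Z$ that are not light.

Next we form a set $S\subseteq Z$. Starting from the empty set, repeatedly add a vertex that is a port of at least two critical pieces not yet adjacent to $S$.
Then set aside the critical pieces adjacent to $S$. Those that remain have disjoint sets of ports, all within $Z-S$.
Say there remain $\alpha$ basic pieces, $\beta$ other critical pieces, and $\gamma$ units. With $m=|Z-S|$ and sums over the remaining pieces, define
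\[
f=m-2\alpha-\beta,\qquad \tau=m-\alpha-\beta-\gamma,\qquad \xi=6\alpha+4\beta+2\gamma-\textstyle\sum e(F),
\]
and $\rho=5|S|+2f+2\tau+\xi$. Then
\[
4m-\textstyle\sum e(F)=2f+2\tau+\xi \qquad\mbox{and}\qquad \gamma=f+\alpha-\tau .
\]

Call a vertex of $Z-S$ \textit{free} if it is a port of no remaining critical piece.
Then $f$ counts $1$ for each free vertex, $k-2$ for each basic piece with $k$ ports, and $k-1$ for each other critical piece with $k$ ports.
Similarly, $\xi$ counts $1$ for each $K_2$ and each unit of order $3$, and $4-e(F)$ for each critical piece $F$ that is not basic.
In particular $f,\xi\ge0$, and so $13\tau-\rho\le 11\tau$.

\begin{claim} \label{c:closure}
The marked graph $(H,Z_0)$ has an isolating set of excess at most $-\rho$. It also has an isolating set that contains $Z$ and has excess at most $13\tau-\rho$.
\end{claim}
\begin{Proof}
Take $S$. This reduces at least $2|S|$ critical pieces, so that $S$ and these pieces contribute at most $9|S|-7\cdot2|S|=-5|S|$.
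Isolate every other piece at its price, using the hook in each unit, and isolate the light components optimally.
Every vertex of $Z$ is marked or adjacent to a chosen hook. So we have an isolating set, and its excess is at most $-5|S|-4m+\sum e(F)=-\rho$.

Alternatively, take all of $Z$. This adds $m$ vertices and reduces the $\alpha+\beta+\gamma$ remaining pieces, which changes the bound by $13\tau$.
\end{Proof}

The first set has excess at most $0$ if $\tau\ge0$, and the second does if $\tau<0$.
Applying this to $(G,M)$, we see that $M$ is empty. Hence from now on $n\ge20$ and $e(G)\ge1$, so that $\iota(G)\ge7$.

\begin{claim} \label{c:loss}
Let $Y\subseteq V(G)$ be nonempty, and let $\mathcal P$ be a collection of pieces that are components of $G-Y$. Then
\[ \ell=9|Y|-\sum_{F\in\mathcal P}\bigl(13-e(F)\bigr) \]
is at least $1$. If $G-Y$ has a component not in $\mathcal P$, then $\ell\ge3$.
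\end{claim}
\begin{Proof}
Take $Y$ and mark its neighbors. Then $e(G)$ is at most $\ell$ plus the excesses of the other marked components of $G-Y$, and these are at most $0$.
So $\ell\ge1$.

It now suffices to show that each such marked component $C$ has excess at most $-2$. Form a closure $Z$ in $C$.
By Claim~\ref{c:closure} we are done unless $\tau=0$ and $S=\emptyset$.
But the pieces of $C-Z$ are unmarked, and so are components of $G-Z$. In the remaining case they and $Z$ would give $\ell=13\tau-\rho\le0$, contrary to the first part.
\end{Proof}

Taking $Y$ to be a single vertex, we see that every piece has at least two ports.

\subsection{Seeds and Savings}

A basic piece is \textit{shielded} if it contains a set, of size at most its price, that dominates all its ports.
A \textit{thread} is a $K_2$ with two ports whose vertices both have degree $2$ in $G$.
Note that a basic piece with two ports is shielded or is a thread.

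A \textit{seed} $K$ is either a shielded piece, or a single vertex of degree at least~$3$. In the latter case we give it price $1$ and put $e(K)=9$.
Either way, at its price $K$ can be isolated with $N(K)$ dominated, and one vertex fewer is needed if all of $N(K)$ is taken.
Form a closure $Z$ of $(G-K,N(K))$; the seed is not counted among its pieces.
Claim~\ref{c:closure} gives $e(G)\le e(K)-\rho$ and $e(G)\le e(K)-13+13\tau-\rho$. Hence
\begin{equation} \label{e:budget}
\rho\le e(K)-1 \qquad\mbox{and}\qquad \tau\ge1 .
\end{equation}
Each time we use a seed, it will turn out that $S=\emptyset$. We then have the following tools.

\medskip\noindent\textit{Dominating ports.}
Taking a port of a critical piece costs nothing, since it reduces the piece.
By Lemma~\ref{l:piece}, any piece can dominate any one of its ports at its price, and a unit can dominate all the vertices it owns.
A $C_5$, or a critical piece of order $12$, can dominate any two of its ports.
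Two ports of a unit either reduce it or have the same unique neighbor in it.

\medskip\noindent\textit{Tight sets.}
For $Y\subseteq Z$, a piece is \textit{inside} $Y$ if all its ports are in $Y$. Define $f(Y)$, $\tau(Y)$, $\xi(Y)$, and $\rho(Y)$ as before, using $Y$ and the pieces inside it.
For these pieces $\ell=13\tau(Y)-\rho(Y)\le11\tau(Y)$. So $\tau(Y)\ge1$ whenever $Y$ is nonempty, by Claim~\ref{c:loss}.
That is, any $k\ge1$ pieces have at least $k+1$ ports between them.
Call $Y$ \textit{tight} if $\tau(Y)=1$. By Hall's theorem, for any \textit{root} $z$ in a tight set $Y$, the pieces inside $Y$ can be matched to distinct ports so as to cover $Y-z$.
Call $Y$ \textit{self-dominated} if one can dominate $Y$ and isolate the pieces inside it at their total price.

\medskip\noindent\textit{Savings.}
A \textit{saving} is a set that dominates $Z$, isolates the seed and the pieces, and is smaller than the total price of the seed and the pieces.
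One vertex of $Z$ may be left undominated, provided all its neighbors are dominated.
A saving gives $e(G)\le e(K)-\rho-13<0$, and so none exists.
Unless we say otherwise, in describing a saving the seed dominates $N(K)$ and each unit dominates what it owns.

\medskip\noindent\textit{Exposed vertices.}
Call $z\in Z$ \textit{exposed} if it has a neighbor $u$ in a light component $C$.
Suppose we have a saving, except that an exposed vertex $z$ is not dominated. Then take $u$ too.
By minimality $C$ now contributes at most $9$, and so
\begin{equation} \label{e:exposed}
e(G)\le e(K)-\rho-4 .
\end{equation}
This is a contradiction if $K$ is shielded (as $\rho\ge2$), or if $K$ is a vertex and $\rho\ge5$.
If no vertex is exposed, then there is no light component, and so the total price of the seed and the pieces is at least $\iota(G)\ge7$.

\subsection{When There Is a Shielded Piece}

\begin{claim} \label{c:parallel}
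There are no two vertices $y_1,y_2$ such that $G-\{y_1,y_2\}$ has both a basic component $F$ and another critical component $F'$.
\end{claim}
\begin{Proof}
Suppose there are. Form $G'$ by deleting $F$ and $F'$, identifying $y_1$ and $y_2$ as a vertex $y$, and adding a $4$-vertex path with both ends joined to $y$.
A minimum isolating set of $G'$ contains a vertex of this path. If it contains only one, then the rest of the set dominates $y$;
if it contains more, then we may trade all but one of them for $y$.
So $G'$ without the path has an isolating set of size at most $\iota(G')-1$ that dominates $y$.
Back in $G$, one more vertex gives a set that dominates both $y_i$ and contains one of them, and this reduces $F$ and $F'$.
Hence $\iota(G)\le\iota(G')+\iota(F)+\iota(F')-2$. Since $n=|G'|+|F|+|F'|-3$, we get
\[ e(G')\ge 15-e(F)-e(F')\ge3 . \]

A pendant of $G'$ that avoids $y$ would be a pendant of $G$, or a third critical component of $G-\{y_1,y_2\}$. The latter contradicts Claim~\ref{c:loss}.
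So $G'$ is critical by Lemma~\ref{l:one}, and $5\le|G'|\le12$.
If $F'$ is basic, then $n\le19$. Otherwise the inequality forces $G'=C_5$ and $e(F')\ge3$, and again $n\le19$.
\end{Proof}

\begin{claim} \label{c:twoPorts}
Every basic piece with two ports is a thread.
\end{claim}
\begin{Proof}
Suppose $F$ is shielded with ports $y_1$ and $y_2$, and use it as the seed. By~(\ref{e:budget}) we have $\rho\le5$, so that $S=\emptyset$ and $f\le1$.
If $y_1$ and $y_2$ are ports of different critical pieces, then taking both reduces these pieces and $F$, and gives a saving.
They are not both free, and by Claim~\ref{c:parallel} they are not the only ports of a critical piece.
So $f=\tau=1$ and $\xi\le1$. After renaming, there is a triple $T=\{y_1,y_2,y_3\}$ and a basic piece $F'$ such that
either $N(F')=T$, or $N(F')=\{y_1,y_3\}$ and $y_2$ is free.
The set $Z-T$ consists of the ports of $\alpha-1$ basic pieces with two ports each, and there are $\alpha$ units.

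If $\alpha=1$, then $T$ with $F$, $F'$, and the unit has $\ell\le2$, whence $n\le19$ by Claim~\ref{c:loss}.
So $\alpha\ge2$. Since $\tau(Z-T)\ge1$, at least two units have a port in $T$.
The vertex $y_3$ is a port of the unit that owns it. We may assume $y_2$ is a port of a unit too.
For, if $y_2$ is free, this follows from $\tau(Z-y_2)\ge1$. Otherwise $y_1$ and $y_2$ play the same role, and one of them is adjacent to the first pendant used in the closure.

The shielded pieces inside $Z-T$ can dominate their own ports, and we let them do so.
As $\xi\le1$, this leaves at most one thread, say with ports $k_1$ and $k_2$. If it exists, we must arrange for a unit to dominate one $k_i$, after which we take the other at no cost.

Assume for this paragraph that the thread exists; then $F'$ is a $C_5$.
At least two units have a port in $\{k_1,k_2\}$. Otherwise $Y=Z-\{k_1,k_2\}$ is tight with $\rho(Y)\ge4$, and adding $F$ to its pieces gives $\ell\le2$, contrary to Claim~\ref{c:loss}.
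Since each $k_i$ is owned, there are thus distinct units $W_1$ and $W_2$ with $k_i\in N(W_i)$.
Now either of $y_2,y_3$ can be taken at no cost with $T$ dominated:
the vertex $y_2$ reduces $F$ while $F'$ dominates $y_1,y_3$, and the vertex $y_3$ reduces $F'$ while $F$ dominates $y_1,y_2$.
So if $y\in\{y_2,y_3\}$ and $\{y,k_i\}$ reduces $W_i$, then we get a saving by taking both and letting $W_{3-i}$ dominate $k_{3-i}$. Hence:
\begin{quote}
$(*)$ if $y_2$ or $y_3$ is a port of $W_i$, then it has the same unique neighbor in $W_i$ as $k_i$ does.
\end{quote}

We now find a saving. If $y_2$ and $y_3$ are ports of distinct units, let these units dominate them, and take $y_1$, which reduces both $F$ and $F'$.
If one of these units is some $W_i$, then it dominates $k_i$ too by $(*)$; otherwise use $W_1$.
So assume a single unit $U$ is adjacent to $\{y_2,y_3\}$. Then another unit $U'$ is adjacent to $y_1$.
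If $y_2$ and $y_3$ have a common neighbor in $U$, let $U$ dominate both, take $y_1$, and use a $W_i$ other than $U$.
Otherwise take $y_2$ and $y_3$, which reduce $F$, $F'$, and $U$, and let $U'$ dominate $y_1$.
By $(*)$ neither $W_i$ is $U$, so we can use a $W_i$ other than $U'$.
\end{Proof}

\begin{claim} \label{c:shielded}
No basic piece is shielded.
\end{claim}
\begin{Proof}
Suppose $F$ is shielded, and use it as the seed. By Claim~\ref{c:twoPorts} it has at least three ports.
Again $\rho\le5$, $S=\emptyset$, and $f\le1$. If $f=0$, then there are at least two threads and $\xi\ge2$. So $\tau=1$ in any event.

We show first that there is no light component. If $f=1$, then $Z$ with its pieces and $F$ has $\ell\le2$, and Claim~\ref{c:loss} applies.
So assume $f=0$. Then some thread has both its ports in $N(F)$, as otherwise taking all of $N(F)$ gives a saving.
If there is an exposed vertex, use it as root, let each unit dominate its matched port, and take the matched port of each thread.
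This reduces $F$, and~(\ref{e:exposed}) gives a contradiction.

Hence the pieces have total price at least $5$. Recall that $2f+\xi\le3$, $\gamma=f+\alpha-1$, and $|Z|\ge3$.
If $f=0$, then there are $\alpha\le3$ threads and $\alpha-1$ units, which forces $\alpha=3$.
If $f=1$, then there is at most one thread. With no thread there is just one basic piece and one unit, of total price at most $4$;
and with a thread and a free vertex the total price is at most $3$. So the pieces are:
\begin{enumerate}
\item[(i)] three threads and two units; or
\item[(ii)] a thread, a critical piece of order $12$ with two ports, and one unit; or
\item[(iii)] a thread, a $C_5$ with three ports, and two units.
\end{enumerate}
In each case no vertex is free and the units have order $6$. As at most $|Z|-3<2\gamma$ vertices are owned, some unit owns at most one vertex.

Call two vertices of $Z$ \textit{crossing} if they are ports of different critical pieces.
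If a crossing pair reduces a unit and includes all that the unit owns, then taking the pair gives a saving. This has two consequences.
First, if a unit owns exactly one vertex $z$, then $z$ is not one of the two ports of a critical piece with two ports.
For, by Claim~\ref{c:twoPorts} the pendant of the unit has at least two neighbors in $Z-z$, and one of them would cross $z$.
Second, if a unit owns nothing, then no two of its ports are crossing. For otherwise some crossing pair marks two vertices of the unit,
or else all its ports have the same unique neighbor in it and any one of them reduces it.
Since two pieces have at least three ports between them, this disposes of (i) and (ii).

In case (iii), let $T$ be the set of ports of the $C_5$, and let $k_1,k_2$ be the ports of the thread.
If both $k_i$ are in $N(F)$, choose a root in $T$, let the $C_5$ dominate the root and its matched port, and take the matched port of the thread. This gives a saving.
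So say $k_1$ is owned by the unit $W$. By the above $W$ owns two vertices, and the other unit $U$ owns nothing and is inside $T$.
If $k_2\in N(F)$, we get a saving by taking $k_2$ and letting the $C_5$ and $U$ dominate $T$.
Otherwise $N(F)=T$. Then $T$ with $F$, the $C_5$, and $U$ has $\ell\le2$, contrary to Claim~\ref{c:loss}.
\end{Proof}

In particular, $G$ has no vertex of degree $1$, since this and its neighbor would form a shielded $K_2$.

\begin{claim} \label{c:unitPorts}
Every unit has at least three ports.
\end{claim}
\begin{Proof}
Suppose a unit $U$ of price $p$ has ports $y_1$ and $y_2$ only. Form $G'$ by deleting $U$ and identifying $y_1$ and $y_2$ as $y$.
Any isolating set $D$ of $G'$ yields one of $G$ with at most $p$ more vertices, as follows.
If $y\in D$, take both $y_i$, which reduces $U$. If $y\notin D$ but $y$ is dominated, then one $y_i$ is dominated in $G$, and $U$ can dominate the other.
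If $y$ is not dominated, then all its neighbors are, and it suffices to isolate the subgraph induced by $U$, $y_1$, and $y_2$.
This subgraph has order $3p+2$, and it is not $C_5$ by Claim~\ref{c:shielded}; so $p$ vertices suffice by Theorem~\ref{t:third}.

Thus $e(G')\ge e(G)+4-e(U)\ge3$. A pendant of $G'$ that avoids $y$ would be a basic component of $G-\{y_1,y_2\}$, which with $U$ would give $\ell\le0$.
So $G'$ is critical by Lemma~\ref{l:one}, and $n=|G'|+|U|+1\le19$.
\end{Proof}

It follows that both ports of a thread have degree at least $3$, as a port of degree $2$ would form with the thread a unit with at most two ports.
In particular, $G$ has a vertex of degree at least $3$.

Call a unit \textit{flexible} if, for every partition of its ports into two nonempty parts, it can dominate one port from each part at its price.

\begin{claim} \label{c:flexible}
Let $U$ be a unit of order $6$ that is not flexible, with hook $h$. Then its $5$-cycle can be labeled $x_1\ldots x_5$ so that
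$x_2$ is the only neighbor of $h$ on the cycle, $x_4x_5$ is a thread, and there are distinct ports $z_1$ and $z_3$ adjacent to $x_1$ and $x_3$ respectively.
\end{claim}
\begin{Proof}
Let $P$ be the cycle and let $X$ be the set of vertices of $U$ adjacent to a port. Since $P$ is not shielded, $|X\cap P|\ge2$.
Say two vertices of $U$ are \textit{linked} if they form an isolating set of $U$. Since $U$ is not flexible, $X$ is not connected under linking.

Nonadjacent vertices of $P$ are linked. Also, $h$ is linked to $x\in P$ if $h$ has a neighbor on the edge of $P$ opposite $x$.
Adjacent vertices $x_1,x_2$ are linked unless $h$ is adjacent to $x_4$ and to neither of them.
In that event both are linked to $h$, and $h\in X$, since otherwise $hx_4$ would be a $K_2$ shielded by $x_4$.
So $X\cap P$ lies in one linking component. It follows that $h\in X$, and that $h$ has no neighbor on the edge opposite any vertex of $X\cap P$.

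If $X\cap P$ were two adjacent vertices, then these would include all neighbors of $h$ on $P$, and would shield $P$.
So say $x_1,x_3\in X$. Then $x_2$ is the only neighbor of $h$ on $P$, and hence $x_4,x_5\notin X$.
Finally, neither $\{x_2,x_3\}$ nor $\{x_1,x_2\}$ shields $P$. So some port is adjacent to $x_1$ but not $x_3$, and another to $x_3$ but not $x_1$.
\end{Proof}

\subsection{When the Seed Is a Vertex}

We now use as seed a vertex $v$ of degree at least $3$, so that $\rho\le8$ and $|Z|\ge3$.
If $G$ has a thread, we choose $v$ as one of its ports; say the thread is $ab$, with $a$ adjacent to $v$ and $b$ adjacent to the other port $y$.
Note that $Z$ is not self-dominated, as otherwise omitting $v$ gives a saving.

\begin{claim} \label{c:f}
We have $f\ge1$ and $S=\emptyset$.
\end{claim}
\begin{Proof}
If $f=0$, then every vertex of the nonempty set $Z-S$ is a port of a thread among the pieces. So $a$ is defined. It is a port of at most one piece, and so is not in $S$.
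But then $by$ is a thread, whereas $y$ has degree at least $3$. So $f\ge1$, and $S\neq\emptyset$ would give $\rho\ge9$.
\end{Proof}

\begin{claim} \label{c:tight}
Let $Y$ be tight but not self-dominated. Then no piece inside $Y$ is a $C_5$ or has order $12$. If there is a unit of order $6$ inside $Y$, then $\rho(Y)\ge8+f(Y)$.
\end{claim}
\begin{Proof}
Given a $C_5$ or a piece of order $12$, choose one of its ports as root. The piece can dominate both the root and its matched port, a contradiction.

So let $U$ be a unit of order $6$ inside $Y$. Consider the pairs whose complement in $Y$ can be matched to the other pieces inside $Y$.
These are the bases of a matroid of rank $2$, namely the dual of a transversal matroid.
Every vertex is in such a pair, as it can be the root; and some such pair consists of ports of $U$.
Thus $Y$ splits into classes such that any two vertices from different classes form a base, and the ports of $U$ meet at least two classes.
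If $U$ were flexible, it could dominate a base, and $Y$ would be self-dominated. So $U$ is as in Claim~\ref{c:flexible}.

Suppose we take $Y-z_1$. Since $x_3$ is then marked, the single vertex $x_1$ isolates $U$, and it dominates $z_1$.
As $Y$ is not self-dominated, some other piece $U_1$ inside $Y$ is not reduced. So $U_1$ is a unit, and all its ports except $z_1$ have the same unique neighbor $h_1$ in it, with $U_1-h_1$ basic.
By Claim~\ref{c:twoPorts}, $U_1-h_1$ is a thread, and so $U_1$ has order $3$.
In the same way $z_3$ yields a unit $U_3$ of order $3$. These units differ: otherwise, since there is a third port, all ports would have the same unique neighbor, and $G$ would have a pendant.

Say there are $\kappa$ copies of $K_2$ inside $Y$. Then the number of units is $f(Y)+\kappa-1\ge3$, and $\xi(Y)\ge\kappa+2$.
So $\rho(Y)\ge 2f(Y)+\kappa+4\ge f(Y)+8$.
\end{Proof}

\begin{claim} \label{c:tau}
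We have $\tau\ge2$.
\end{claim}
\begin{Proof}
Suppose $Z$ is tight. By Claims~\ref{c:f} and~\ref{c:tight}, the pieces are $\alpha$ copies of $K_2$, $f+\alpha-1$ units of order $3$, and $\beta$ critical pieces with $e\le3$.
So $\xi\ge1$ and $\rho\ge5$. An exposed vertex could be used as root, contrary to~(\ref{e:exposed}). Hence the pieces have total price at least $6$.

If $\beta=0$, then the total price is $\xi\le4$. So $\beta\ge1$. Summing over these $\beta$ pieces, the inequality $\rho\le8$ reads
\[ 3f+2\alpha+\textstyle\sum\bigl(4-e(F)\bigr)\le7 . \]
If $f=2$, then there is just one piece of order $9$ and one unit, of total price $4$.
So $f=\beta=1$, and $\alpha=1$ since $|Z|\ge3$. Thus $Z$ consists of two ports of each of two critical pieces, and there is one unit $U$.

The unit owns at most one vertex and has at least three ports. So it has two ports, one from each critical piece, that include whatever it owns.
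If they reduce $U$, then taking both gives a saving.
Otherwise $U$ can dominate both, and the other two vertices of $Z$ can be taken at no cost. Then $Z$ is self-dominated, a contradiction.
\end{Proof}

\begin{claim} \label{c:thread}
The graph $G$ has no thread.
\end{claim}
\begin{Proof}
Suppose it does, and let $Z'=Z-a$, $f'=f(Z')$, and $\xi'=\xi(Z')$.
Note that if $2f'+\xi'\le2$, then every vertex of $Z'$ is a port of a critical piece inside $Z'$.
For otherwise $f'=1$ and $\xi'=0$, so that there is no critical piece inside $Z'$ and $|Z'|=1$. There are three cases.

\textit{Case 1:} Assume $b$ lies in a piece $B$ other than $K_2$.\\
Then $\tau(Z')=\tau\ge2$ and $\rho(Z')=\rho-4+e(B)$, whence $2f'+\xi'\le e(B)$.
As $b$ has degree $1$ in $B$, Theorem~\ref{t:BG} gives $e(B)\le2$. So the above note applies, and since $B$ has a port in $Z'$, it is not critical.
If $B$ has order $3$, then $Z'$ is just the two ports of a thread, contrary to $\tau(Z')\ge2$.
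So $B$ is a $5$-cycle with hook $b$, and it owns nothing. The cycle has a neighbor in $Z'$, which reduces both $B$ and a critical piece. This gives a saving.

\textit{Case 2:} Assume $by$ is one of the pieces.\\
As before $\tau(Z')=\tau$, and now $2f'+\xi'\le9-2\tau$. The neighbors of $y$ other than $b$ lie in $Z'$ and are ports of no other critical piece.
It follows that there are exactly two of them, say $z_1$ and $z_2$, and that $f'=\tau=2$ and $\xi'\le1$.
If $N(v)=\{a,z_1,z_2\}$, then the $5$-cycle $z_1vaby$ is shielded by $\{z_1,v\}$, a contradiction.
So $Z'=\{z_1,z_2,k_1,k_2\}$, where the $k_i$ are the ports of a thread and at least one is adjacent to $v$; and there is exactly one unit $U$.
It has a port in $\{k_1,k_2\}$ by Claim~\ref{c:unitPorts}, and it owns any $k_i$ not adjacent to $v$. So we may assume $k_1\in N(v)$ and $k_2\in N(U)$.
Omit $v$, take $y$ and $k_1$, and let $U$ dominate $k_2$. In $Z$ only $a$ is undominated, and its neighbors $v$ and $b$ are dominated. This is a saving.

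\textit{Case 3:} Assume $b$ lies in no piece.\\
Then $a$ is a port of no piece, and $\rho(Z')=\rho-4\le4$. Since $f'$ and $\xi'$ are not both zero, $Z'$ is tight and $2f'+\xi'\le2$; in particular $\rho\ge6$.
If $b$ were in $Z$, then $y$ would be the hook of its owner, and $b$ would be a port of no critical piece, contrary to the above note.
So $b$ is in a light component and $a$ is exposed. By~(\ref{e:exposed}), $Z'$ is not self-dominated.
By Claim~\ref{c:tight}, every piece then contributes at least $1$ to $\xi'$. So $f'=0$, and there are $\alpha$ threads and $\alpha-1$ units, which forces $\alpha=1$.
That is, $v$ has degree $3$, and its neighbors other than $a$ are the ports of a thread.

\smallskip
This last conclusion therefore holds for each port of each thread. Let $z_1$ and $z_2$ be the neighbors of $v$ other than $a$.
They have degree $3$, so $ab$ is the only thread with port $v$. The conclusion for $z_i$ now shows that $z_i$ is adjacent to $y$.
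But then $v,y,z_1,z_2$ and the two threads make up all of $G$, and $n=8$.
\end{Proof}

Thus every basic piece has at least three ports, and every unit of order $6$ is flexible. Also, every critical piece contributes at least $1$ to $f$.
Since $\tau\ge2$ and $\rho\le8$, there are two possibilities.
Either $f=1$, and the only piece is a basic piece with three ports.
Or $f=\tau=2$ and $\xi=0$; then there are one or two critical pieces, each a $C_5$ or of order $12$, and there is one unit of order $6$ for each $C_5$.
In both cases $\rho\ge6$, so that~(\ref{e:exposed}) is available.

\begin{claim} \label{c:lastK2}
There is a $K_2$ among the pieces.
\end{claim}
\begin{Proof}
Suppose not. Assume first there are two critical pieces. Their ports cover $Z$, and there are $|Z|-2$ pieces in all.
List each critical piece twice and each unit once. Since any $k$ pieces have at least $k+1$ ports, Hall's condition holds, and so $Z$ is self-dominated, a contradiction.
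So there is just one critical piece $F$.

Assume next there is no unit. Then $Z=N(v)$ has three vertices, and one of them is exposed since $n\ge20$.
If some $z\in Z$ is not a port of $F$, then $z$ itself is exposed, as otherwise $vz$ is shielded by $v$.
Either way $F$ can dominate all of $Z$ except an exposed vertex, contrary to~(\ref{e:exposed}).

So $F$ is a $C_5$, there is one unit $U$, and $|Z|=4$.
If every vertex of $Z$ is a port of $F$ or $U$, then by flexibility $U$ can dominate two vertices such that the other two are ports of $F$; and $Z$ is self-dominated.
So assume $z\in Z$ is a port of neither. Then $N(U)=N(F)=Z-z$, and $U$ owns at most one vertex.
Let $U$ dominate two of its ports, including whatever it owns. Take the third port, which reduces $F$ and dominates $v$, and omit $v$.
If $z$ is exposed, this contradicts~(\ref{e:exposed}). Otherwise all neighbors of $z$ are dominated, and we have a saving.
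\end{Proof}

So the only piece is an edge $uw$, and its set of ports is $Z=N(v)=\{z_1,z_2,z_3\}$. Some $z_i$ is exposed, since $n\ge20$.
By~(\ref{e:exposed}), a vertex $z_i$ is not exposed if the other two ports are adjacent or have a common neighbor in $\{u,w\}$.

We may assume $u$ is adjacent to $z_1$ and $z_2$, so that $z_3$ is not exposed. As $uw$ is not shielded, $z_3$ is adjacent to $w$ but not $u$.
The piece $wz_3$ has at least three ports, and these are among $u,v,z_1,z_2$. So we may assume $z_1$ is adjacent to $w$ or $z_3$, and thus $z_2$ is not exposed.
Hence $z_1$ is exposed, and so $z_2$ is adjacent to neither $w$ nor $z_3$.
But now $vz_2uwz_3$ is an induced $5$-cycle whose only neighbor is $z_1$; that is, a pendant.

This contradiction proves Theorem~\ref{t:marked}, and with it Theorem~\ref{t:main}.

\section{Graphs Attaining the Bounds} \label{s:sharp}

To \textit{split} a vertex $y$, replace it by two vertices $y_1$ and $y_2$, each with the same neighbors as $y$.
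To \textit{expand} $y$, split it and then add a graph $L$ consisting of a path $p_1p_2p_3p_4$ and two vertices $c_1,c_2$, with each $c_i$ joined to $p_1$, $p_4$, and $y_i$.
The graph $L$ is one half of an exceptional graph of order $12$ from~\cite{BG}. Both operations preserve $2$-connectivity.

\begin{lemma} \label{l:expand}
Splitting adds one vertex and does not decrease the isolation number. Expanding adds seven vertices and increases the isolation number by at least~$2$.
\end{lemma}
\begin{Proof}
For splitting, replace each $y_i$ in an isolating set by $y$.
For expanding, let $D$ be an isolating set of the new graph. It contains some $p_j$, because of the edge $p_2p_3$.
If $D$ has only one vertex in $L$, then by symmetry this is $p_2$. Then $p_4$ is undominated, which forces $y_1,y_2\in D$.
So in this case, and also if $D$ has three or more vertices in $L$, we can replace $D\cap(L\cup\{y_1,y_2\})$ by $y$.
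If $D$ has two vertices in $L$, then say $c_2\notin D$. The edges from $y_2$ to the old neighbors of $y$ are handled by $D-L$,
and so replacing each $y_i$ by $y$ in $D-L$ isolates the old graph.
\end{Proof}

Take a graph in $\curlyG$ whose base is a path, with each hook joined to two vertices of its pendant. Its isolation number is one-third its order.
If we expand the hook of a $C_5$-pendant, then six vertices become thirteen, none of them in a pendant, and their share of the lower bound grows from $2$ to $4$.
So Theorem~\ref{t:main} is sharp whenever $3$ divides $t$ and $13$ divides $n-t$.

\medskip
\textsc{Proof of Theorem~\ref{t:two}.}
The upper bound follows from Theorem~\ref{t:main} for $n\ge20$. For smaller $n$ it follows from Theorem~\ref{t:third} and $\iota(C_5)=2$, together with Theorem~\ref{t:BG} for $n=15$ and $n=18$.

For the lower bound, write $n=13k+r\ge4$ with $0\le r\le12$. Start with a graph in $\curlyG$ as above. Give $k$ of its hooks a $C_5$-pendant, and expand them.
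If $r\ge4$, use one more hook: split with a $K_2$-pendant if $r\le6$; split with a $C_5$-pendant if $7\le r\le9$; and expanded with a $K_2$-pendant if $r\ge10$.
This last hook accounts for $4$, $7$, or $10$ vertices, and adds $1$, $2$, or $3$ to the lower bound.
Since every hook has been doubled, the graph is $2$-connected. Split further vertices until the order is $n$. By Lemma~\ref{l:expand} the isolation number is at least $4k+\lfloor4r/13\rfloor=\lfloor4n/13\rfloor$.

For $n\in\{3,5,6,9\}$ the cycle has isolation number $\lfloor4n/13\rfloor+1$.
Expanding $C_5$ once, $C_9$ once, and $C_5$ twice gives $2$-connected graphs of orders $12$, $16$, and $19$, with isolation numbers at least $4$, $5$, and $6$.
\hspace{8mm}\mbox{\textsc{qed}}

\medskip
The last of these graphs shows that the hypothesis $n\ge20$ in Theorem~\ref{t:main} cannot be weakened.

\section{Further Thoughts}

The extremal graphs above have many vertices of degree $2$, and we do not claim that $4/13$ is best possible for minimum degree $3$.
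The largest ratio we know of for an infinite family of such graphs is $2/7$; see~\cite{CH,ZZ}. It would be interesting to close this gap, even for cubic or $3$-connected graphs.
We have also not listed the graphs of orders $16$ and $19$ that have no pendant and exceed $4n/13$, nor described all graphs with equality in Theorem~\ref{t:main}.

\end{document}
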